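\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\dn}{{\vee}}
\newcommand{\up}{{\wedge}}
\newcommand{\oo}{{\circ}}
\newcommand{\xx}{{\times}}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\res}{res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\begin{document}

\title[On the restriction of Brauer algebra simple modules]
{On the restriction of Brauer algebra simple modules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of De Visscher and Martin's theorem on the
restriction of simple modules for the complex Brauer algebra. It uses
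neither projective modules nor any prior knowledge of the decomposition
numbers. We also supply a condition missing from the original list of
composition factors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} The algebra $B_n(\delta)$ was defined by Brauer \cite{B}
in order to study tensor powers of the natural representations of the
orthogonal and symplectic groups. Its basis consists of the pairings of
two rows of $n$ points. These are multiplied by stacking, and each
closed loop contributes a factor $\delta$. We work over $\CC$, where
Wenzl \cite{W} proved that the algebra is semisimple unless
$\delta\in\ZZ$. As in \cite{DM}, we take $\delta$ to be a non-zero
integer. The algebra is then quasi-hereditary. Its standard modules
$\Delta_n(\lambda)$ and simple modules $L_n(\lambda)$ are labelled by
the set $\Lambda_n$ of partitions of $n,n-2,n-4,\ldots$. The blocks
were found by Cox, De Visscher and Martin \cite{CDM1,CDM2}, and the
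decomposition numbers by Martin \cite{M}.

\subsection{} De Visscher and Martin \cite[Section 4]{DM} described the
restriction of every $L_n(\lambda)$ to $B_{n-1}(\delta)$. Each block
component is zero, simple, or of Loewy length three, and in the last
case the middle layer is read off from a cap diagram. Their proof rests
on Martin's decomposition theorem, on a result about induced projective
modules taken from its proof, and on the translation theory of
\cite{CDM3}. It then examines ten configurations of caps.

There is also an approach through Khovanov's arc algebras. The effect
of projective functors on simple modules was computed by Brundan and
Stroppel \cite{BS} in type $A$, and by Heidersdorf, Nehme and Stroppel
\cite{HNS} in the type relevant here. To apply it one must first
identify the Brauer algebra and its translation functors with their
graded diagrammatic counterparts (see \cite{ES,HNS}).

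\subsection{} The objective of this paper is to prove the restriction
theorem directly from the facts on standard modules and blocks listed
in Section 2. We attach to a weight diagram a path which is
\emph{reflected at height zero}. Caps, curls and rays then all come
from matching the steps of this path, and a letter read at height zero
can be reversed without changing anything. This reduces curls to
ordinary caps. The decomposition numbers follow in a few lines, and the
configurations in \cite{DM} reduce to one zigzag identity and a
degenerate case. The Loewy structure is forced by self-duality.

The path also reveals that the statement in \cite{DM} needs a
correction. One of the three families of composition factors is
subject to a height-zero condition, without which the list is in
general too long. Theorem \ref{main} includes this condition, and
Remark \ref{correction} gives an example showing that it is necessary.
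All references to \cite{DM} are to the arXiv version of May 2012; we
have not compared the journal version. The results of \cite{DM} on walk
bases are not considered here.

Several ingredients are due to others. Proposition \ref{onto} is from
\cite{CDM3}. Proposition \ref{dec} is Martin's theorem, and our
induction follows the strategy of Cox and De Visscher \cite{CD}. We
prove both in full. The zigzag identity is a form of the
Temperley--Lieb action on cap diagrams used in \cite{BS,LS}, and
lattice paths appear in related Kazhdan--Lusztig calculations, for
instance in \cite{Sh}. Self-duality is also the last step in \cite{DM}.

\subsection{Structure of the paper.} Section 2 collects the results
that we quote and settles the two cases in which a block component is
simple or zero. Section 3 introduces the reflected path and derives the
decomposition numbers. Section 4 contains the zigzag identity and the
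main theorem.

\section{Standard modules, weight diagrams and blocks}

\subsection{Standard modules and duality.}

Two partitions are \emph{neighbours} if they differ by one box. The
\emph{content} of a box is its column number minus its row number. We
put $\Delta_n(\nu)=L_n(\nu)=0$ if $|\nu|>n$. Apart from the description
of the blocks in Section \ref{blocks}, we quote only the following
facts.

\noindent\textbf{(S1)} \cite[Section 2]{CD} For $\nu\in\Lambda_n$ the
module $\Delta_n(\nu)$ has simple head $L_n(\nu)$. The multiplicity
$D_{\mu\nu}=[\Delta_n(\nu):L_n(\mu)]$ is the same for all $n$ with
$\mu\in\Lambda_n$. We have $D_{\nu\nu}=1$, and $D_{\mu\nu}=0$ for
$\mu\neq\nu$ unless $|\mu|>|\nu|$. In particular, the standard modules
in a block span its Grothendieck group.

\noindent\textbf{(S2)} \cite{GL} Turning diagrams upside down defines a
duality on modules which fixes each simple module. It therefore
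preserves blocks, and it clearly commutes with restriction.

\noindent\textbf{(S3)} \cite[Theorem 4.1]{DWH} The restriction of
$\Delta_n(\nu)$ to $B_{n-1}(\delta)$ fits into an exact sequence
$$0\to\bigoplus_{\eta\subset\nu}\Delta_{n-1}(\eta)\to\res\Delta_n(\nu)
\to\bigoplus_{\eta\supset\nu}\Delta_{n-1}(\eta)\to0,$$
where $\eta$ runs over the neighbours of $\nu$.

\noindent\textbf{(S4)} \cite[Theorem 3.4]{DWH} If $\mu$ is obtained
from $\nu$ by adding two boxes in different columns whose contents have
sum $1-\delta$, then $D_{\mu\nu}\neq0$.

Duality will be used through the following observation.

\begin{lem}\label{split}
Let $M$ be self-dual and let $L$ be a simple module with $[M:L]=1$. If
$L$ is a submodule or a quotient of $M$, then it is a direct summand.
\end{lem}

\begin{proof}
By duality $L$ is both a submodule and a quotient. The composite
$L\to M\to L$ is non-zero, since otherwise $L$ would occur twice in
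$M$.
\end{proof}

\subsection{Weight diagrams and blocks.}\label{blocks}

Represent a partition $\lambda$, with transpose $\lambda^T$, by
\emph{beads} at the points $\lambda^T_t-t+1-\frac\delta2$ for $t\geq1$.
Adding a box in column $t$ moves the $t$-th bead from a point $z$ to
the vacant point $z+1$, and this box has content $-z-\frac\delta2$.

The \emph{weight diagram} of $\lambda$ \cite{CD} has a vertex for each
$r\geq0$ in $\ZZ+\frac\delta2$. A vertex $r>0$ is labelled $\oo$,
$\dn$, $\up$ or $\xx$ according as there is a bead at neither of
$\pm r$, at $-r$ only, at $r$ only, or at both. The vertex $0$ is
labelled $\oo$ if it has no bead, and otherwise by either of $\dn$ and
$\up$.

We call $\dn$ and $\up$ \emph{letters}. To \emph{flip} a letter $x$ is
to replace it by the other letter $\bar x$. The \emph{word} of
$\lambda$ is its sequence of letters, read from left to right. It has
finitely many $\up$'s, and its \emph{parity} is that of their number.
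The \emph{core} of $\lambda$ records the positions of the $\oo$'s and
of the $\xx$'s.

By \cite[Theorem 4.2]{CDM2}, two simple modules lie in the same block
precisely when their bead sequences differ by a permutation and an even
number of sign changes. So a \emph{block} $\calB$ of partitions is
specified by a core and a parity, and taking words identifies $\calB$
with the set of all words of that parity. If the vertex $0$ carries a
letter then either parity may be used, and our choice determines that
letter for every member of $\calB$. We write $\res^{\calB}$ for
restriction followed by projection onto $\calB$.

\subsection{Neighbouring blocks.}\label{cases}

By (S3), a module in a block $\calB$ restricts into those blocks
$\calB'$ which contain a neighbour of a member of $\calB$. Moving a
bead by one step either flips a letter at the vertex $\frac12$ or
transfers a bead between two adjacent vertices $i-1$ and $i$. This
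leaves three possibilities for $(\calB,\calB')$.

\noindent\textbf{Case I.} Either a $\oo$ or $\xx$ changes places with an
adjacent letter, or the letter at $\frac12$ is flipped. Each
$\nu\in\calB$ has exactly one neighbour $\nu'\in\calB'$, and
$\nu\mapsto\nu'$ is a bijection. It preserves words in the first
situation and flips their first letter in the second.

\noindent\textbf{Case II.} The letters at $i-1,i$ are replaced by
$\oo\xx$ or by $\xx\oo$. A member of $\calB$ has a neighbour in
$\calB'$ if and only if these two letters differ. The neighbour is then
unique, and its word is found by deleting them. Each $\nu'\in\calB'$
has two neighbours $\nu^-\subset\nu'\subset\nu^+$ in $\calB$, where
$\nu^-$ has $\up\dn$ and $\nu^+$ has $\dn\up$ at $i-1,i$.

\noindent\textbf{Case III.} This is Case II with the two blocks
interchanged.

When the vertex $0$ carries a letter in either block, we choose the two
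parities to be equal in Case I and opposite in Cases II and III. With
this choice the descriptions above are valid also for $i=1$.

In Case II we pass from $\nu^-$ to $\nu^+$ by moving two different
beads, from $i-1$ to $i$ and from $-i$ to $-i+1$. The two new boxes
thus lie in different columns, and their contents have sum $1-\delta$.
Hence $D_{\nu^+\nu^-}\neq0$ by (S4).

\begin{prop}\label{onto}
Let $\mu\in\calB\cap\Lambda_n$. In Case I we have
$\res^{\calB'}L_n(\mu)\cong L_{n-1}(\mu')$. In Case II we have
$\res^{\calB'}L_n(\mu)\cong L_{n-1}(\nu')$ if $\mu=\nu^+$ for some
$\nu'\in\calB'$, and $\res^{\calB'}L_n(\mu)=0$ otherwise.
\end{prop}

\begin{proof}
By (S3), $\res^{\calB'}\Delta_n(\mu)$ is $\Delta_{n-1}(\mu')$ if $\mu$
has a neighbour $\mu'\in\calB'$, and is zero if not. Its quotient
$\res^{\calB'}L_n(\mu)$ is self-dual, so by (S1) and Lemma \ref{split}
it is either $L_{n-1}(\mu')$ or zero.

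Now let $\nu'\in\calB'\cap\Lambda_{n-1}$ and let $\eta\in\calB$ be a
neighbour of $\nu'$. Since $L_{n-1}(\nu')$ occurs once in
$\res^{\calB'}\Delta_n(\eta)$, exactly one composition factor of
$\Delta_n(\eta)$ is sent to it, and the label of this factor is a
neighbour of $\nu'$. This proves Case I. In Case II, take $\eta=\nu^+$.
As $D_{\nu^-\nu^+}=0$, the factor in question is $L_n(\nu^+)$. Next
take $\eta=\nu^-$. As $L_n(\nu^+)$ occurs in $\Delta_n(\nu^-)$, the
factor $L_n(\nu^-)$ must be sent to zero.
\end{proof}

Suppose that $\mu\in\calB$ has a neighbour $\mu'\in\calB'$, and that we
are in Case I, or in Case II with $\mu'\subset\mu$. For large $n$,
$L_n(\mu)$ is then the only simple module in $\calB$ which is sent to
$L_{n-1}(\mu')$. Applying $\res^{\calB'}$ to $\Delta_n(\nu)$ for
$\nu\in\calB$ gives
\begin{equation}\label{rec}
D_{\mu\nu}=\begin{cases}
D_{\mu'\nu'}&\text{if $\nu$ has a neighbour $\nu'\in\calB'$,}\\
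0&\text{otherwise.}\end{cases}
\end{equation}

\section{Cap diagrams and decomposition numbers}

\subsection{The reflected path.}

For a word $u=u_1u_2\ldots$ define \emph{heights} by $h_0=0$ and
$$h_a=\begin{cases}h_{a-1}+1&\text{if }u_a=\dn,\\
|h_{a-1}-1|&\text{if }u_a=\up.\end{cases}$$
Thus $\dn$ is a step up and $\up$ is a step down, except that from
height zero both letters step up. Working from left to right, join each
step down by an \emph{arc} to the nearest unused step up on its left.
The steps up which are never used carry \emph{rays}. An arc is a
\emph{cap} if its ends are $\dn\up$ and a \emph{curl} if they are
$\up\up$. A curl always starts from height zero.

This is the diagram of \cite{CD,DM}. There one first matches $\dn$'s
with later $\up$'s as brackets, and then pairs off the remaining
$\up$'s from the left. The two rules agree because $h_a$ counts the
$\dn$'s and the curl, if any, which are still open after $a$ letters.

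Let $S(u)$ be the set of words obtained from $u$ by flipping both ends
of any number of its arcs. A finite word, possibly empty, is
\emph{balanced} if it is a correct bracket expression with $\dn$
opening and $\up$ closing. The letters strictly between the ends of an
arc form a balanced word, since the height is positive there. An
initial segment of a word is \emph{closed} if it ends at height zero,
that is, if its letters are joined among themselves.

\begin{lem}\label{rules}
(i) If $b$ is balanced then $S(pbq)$ consists of the words
$\tilde p\,\tilde b\,\tilde q$ with $\tilde p\,\tilde q\in S(pq)$ and
$\tilde b\in S(b)$, where $\tilde p$ has the same length as $p$.\\
(ii) If the first $j-1$ letters of $u$ form a closed segment, and
$\tau$ flips the $j$-th letter of each word, then
$S(\tau u)=\tau S(u)$. In particular this holds for $j=1$.
\end{lem}

\begin{proof}
(i) From any starting height, the path of $b$ is never reflected and
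returns to that height. So the letters of $b$ are joined among
themselves, and the other arcs are those of $pq$.\\
(ii) The words $u$ and $\tau u$ have the same path, and hence the same
arcs.
\end{proof}

\subsection{Decomposition numbers.}

Write $\chi[u]$ for the indicator function of $S(u)$.

\begin{prop}\label{dec}
If $\mu$ and $\nu$ lie in the same block and have words $u$ and $w$,
then $D_{\mu\nu}=\chi[u](w)$.
\end{prop}

\begin{proof}
By Lemma \ref{rules}(ii), the right-hand side does not depend on the
choice made at the vertex $0$. If that vertex carries a letter, let it
be $\dn$ for $\mu$. We use induction on $|\mu|$.

If $u$ contains no $\up$ then $S(u)=\{u\}$. Every other member of the
block is obtained from $\mu$ by moving beads to the right, so is
larger, and the result follows from (S1).

Otherwise let $i$ be the leftmost vertex of $\mu$ labelled $\up$. If
$i=\frac12$, flip this letter. If $i-1$ is labelled $\oo$ or $\xx$,
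exchange the labels at $i-1$ and $i$. If $i-1$ is labelled $\dn$,
replace $\dn\up$ by $\oo\xx$. Each of these moves removes a box from
$\mu$, giving a partition $\mu'$ to which (\ref{rec}) applies. The
numbers $\chi[u](w)$ satisfy the same recursion. For the first move
this is Lemma \ref{rules}(ii), the second move changes no word, and for
the third it is Lemma \ref{rules}(i) with $b=\dn\up$.
\end{proof}

\section{Restriction of simple modules}

Only Case III remains. From now on $(\calB,\calB')$ is a pair as in
Case II, with distinguished vertices $i-1$ and $i$, and we restrict
from $\calB'$ to $\calB$.

\subsection{The zigzag identity.}

Let $k$ and $k+1$ be the positions which the vertices $i-1$ and $i$
occupy in the words of $\calB$. We underline these two positions, and
in a word $v$ of $\calB'$ we mark the corresponding gap by a bar. For
$v=p\,|\,q$ put $v^+=p\,\underline{\dn\up}\,q$ and
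$v^-=p\,\underline{\up\dn}\,q$. Let $N(v)$ be the set of words $u$
which arise from a factorisation of $v$, with $b$ balanced, in one of
the following ways:
\begin{equation}\label{N}
\begin{array}{lll}
v=p\,|\,b\,\dn\,q,\qquad& u=p\,\underline{\dn\dn}\,b\,\up\,q;&\\[2pt]
v=p\,\up\,b\,|\,q,& u=p\,\dn\,b\,\underline{\up\up}\,q;&\\[2pt]
v=p\,\dn\,b\,|\,q,& u=p\,\up\,b\,\underline{\up\up}\,q,
&\text{where $p$ is closed.}
\end{array}
\end{equation}
For a word $u$ of $\calB$, define a function on the words of $\calB'$
by
$$f_u(w)=\chi[u](w^+)+\chi[u](w^-).$$

\begin{lem}\label{zigzag}
If $u=v^+$ then $f_u=2\chi[v]$. If $u=v^-$ or $u\in N(v)$ then
$f_u=\chi[v]$. If $u$ has none of these forms for any $v$, then
$f_u=0$.
\end{lem}

\begin{proof}
We claim that for any letter $x$ and any balanced $b$,
\begin{align}
u&=p\,\underline{x\,\dn}\,b\,\up\,q&&\Longrightarrow&
f_u&=\chi[p\,b\,x\,q],\label{Z1}\\
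u&=p\,\dn\,b\,\underline{\up\,x}\,q&&\Longrightarrow&
f_u&=\chi[p\,x\,b\,q],\label{Z2}\\
u&=p\,\up\,b\,\underline{\up\,x}\,q,\ \ p\text{ closed}&&\Longrightarrow&
f_u&=\chi[p\,\bar x\,b\,q].\label{Z3}
\end{align}
In (\ref{Z1}), Lemma \ref{rules}(i) shows that $S(u)$ consists of the
words $\tilde p\,\underline{\tilde x\,y}\,\tilde b\,\bar y\,\tilde q$,
where $\tilde p\,\tilde x\,\tilde q\in S(pxq)$, $\tilde b\in S(b)$ and
$y$ is either letter. The underlined letters differ exactly when
$\bar y=\tilde x$. Deleting them then leaves
$\tilde p\,\tilde b\,\tilde x\,\tilde q$, and by the same lemma these
words run once through $S(pbxq)$. This proves (\ref{Z1}). The same
argument, with $\dn b\up$ inserted on the left of $x$, proves
(\ref{Z2}). Flipping the letter which follows $p$ turns (\ref{Z2}) into
(\ref{Z3}), by Lemma \ref{rules}(ii).

When the underlined letters are equal, (\ref{Z1})--(\ref{Z3}) say
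precisely that $f_u=\chi[v]$ for the three kinds of pair in (\ref{N}).
When they differ, we have $u=v^-$ and again $f_u=\chi[v]$.

This covers every $u$ in which $k$ is the right end of an arc or $k+1$
is the left end of a cap. In any other word, $k$ is a step up and $k+1$
is either a step down or a ray. So $k$ and $k+1$ are joined to each
other, or both carry rays. If $u_k=u_{k+1}$, these two letters
therefore agree throughout $S(u)$, and $f_u=0$. If $u=v^+$, then
$f_u=2\chi[v]$ by Lemma \ref{rules}(i). If $u=v^-$, then both positions
carry rays. Deleting them lowers all later heights by two and changes
no arc, so $f_u=\chi[v]$.
\end{proof}

\subsection{The module structure.}

Let $\lambda'\in\calB'$. Define $I(\lambda',\lambda^+)$ to be the set
of vertices $j$ of $\lambda'$ such that the letters strictly between
$j$ and $i$ form a balanced word, and one of the following holds:
\begin{enumerate}
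\item[(a)] $j>i$ and its label is $\dn$;
\item[(b)] $j<i$ and its label is $\up$;
\item[(c)] $j<i$, its label is $\dn$, and the letters to the left of
$j$ form a closed segment.
\end{enumerate}
Let $\lambda'_{(j)}\in\calB$ be obtained from $\lambda'$ by flipping
the letter at $j$ and labelling $i-1,i$ with $\dn\dn$ in case (a), and
with $\up\up$ in cases (b) and (c). If $v$ is the word of $\lambda'$,
then the words of the $\lambda'_{(j)}$ are exactly the elements of
$N(v)$. They are distinct from each other and from $v^\pm$.

\begin{thm}\label{main}
Let $\lambda'\in\calB'\cap\Lambda_n$ and put
$M=\res^{\calB}L_n(\lambda')$.\\
(i) If $|\lambda'|=n$ then $M\cong L_{n-1}(\lambda^-)$.\\
(ii) If $|\lambda'|<n$ then the head and the socle of $M$ are both
isomorphic to $L_{n-1}(\lambda^+)$, the socle lies in the radical, and
$$\rad M/\soc M\;\cong\;L_{n-1}(\lambda^-)\oplus
\bigoplus_{\substack{j\in I(\lambda',\lambda^+)\\
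\lambda'_{(j)}\in\Lambda_{n-1}}}L_{n-1}(\lambda'_{(j)}).$$
\end{thm}

\begin{proof}
For each $\nu'\in\calB'\cap\Lambda_n$, (S3) gives an exact sequence
\begin{equation}\label{ses}
0\to\Delta_{n-1}(\nu^-)\to\res^{\calB}\Delta_n(\nu')\to
\Delta_{n-1}(\nu^+)\to0.
\end{equation}
If $|\lambda'|=n$ then $\Delta_n(\lambda')$ and
$\Delta_{n-1}(\lambda^-)$ are simple and $\Delta_{n-1}(\lambda^+)=0$,
which proves (i). Assume now that $|\lambda'|<n$, so that
$\lambda^\pm\in\Lambda_{n-1}$.

\emph{Composition factors.} Fix $\mu\in\calB\cap\Lambda_{n-1}$, with
word $u$. If $\nu'\in\calB'\cap\Lambda_n$ has word $w$, then
(\ref{ses}) and Proposition \ref{dec} give
$$[\res\Delta_n(\nu'):L_{n-1}(\mu)]=D_{\mu\nu^+}+D_{\mu\nu^-}=f_u(w).$$
If $f_u=0$, it follows that $L_{n-1}(\mu)$ does not occur in $M$.
Otherwise Lemma \ref{zigzag} provides $\eta'\in\calB'$ such that $\mu$
is $\eta^+$, $\eta^-$ or some $\eta'_{(j)}$, and
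$$D_{\mu\nu^+}+D_{\mu\nu^-}=c\,D_{\eta'\nu'}
\qquad\text{for all }\nu'\in\calB'.$$
Here $c=2$ if $\mu=\eta^+$, and $c=1$ otherwise. Taking $\nu'=\eta'$
and using (S1) we get $|\eta'|\leq|\mu|+1$, so $\eta'\in\Lambda_n$.
Therefore
$$[\res V:L_{n-1}(\mu)]=c\,[V:L_n(\eta')]$$
for every standard module $V$ in the block $\calB'$. Both sides are
additive, so by (S1) this also holds for $V=L_n(\lambda')$. Hence
$L_{n-1}(\lambda^+)$ occurs twice in $M$, the simple modules displayed
in (ii) occur once each, and there are no other factors.

\emph{Head and socle.} Let $U$ be the image of
$\Delta_{n-1}(\lambda^-)$ in $M$. By (\ref{ses}), $M/U$ is a quotient
of $\Delta_{n-1}(\lambda^+)$. Suppose that $L_{n-1}(\lambda^-)$ is a
quotient of $M$. As $M$ is self-dual, Lemma \ref{split} gives
$M=L_{n-1}(\lambda^-)\oplus M'$, where $M'$ has no factor
$L_{n-1}(\lambda^-)$. Then $U$ lies in the first summand, so $M'$ is a
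quotient of $\Delta_{n-1}(\lambda^+)$. This is impossible, because
$L_{n-1}(\lambda^+)$ occurs twice in $M'$.

Thus $U\subseteq\rad M$, and the head of $M$ is $L_{n-1}(\lambda^+)$.
By duality so is the socle. Since $M$ is not simple, its socle lies in
its unique maximal submodule $\rad M$.

\emph{The middle layer.} The module $\rad M/\soc M$ is self-dual and
multiplicity-free. By Lemma \ref{split} each of its simple submodules
is a direct summand, so it is semisimple.
\end{proof}

Proposition \ref{onto} and Theorem \ref{main} together determine the
restriction of every simple $B_n(\delta)$-module.

\begin{example}
Let $\delta=1$ and $\lambda'=(2,1^2)$, with weight diagram
$\dn\,\oo\,\xx\,\dn\,\dn\ldots$ and $i=\frac52$. Then
$\lambda^+=(3,1^2)$, $\lambda^-=(2,1)$ and
$I(\lambda',\lambda^+)=\{\frac12,\frac72\}$. For even $n\geq10$ the
middle layer is
$L_{n-1}(2,1)\oplus L_{n-1}(3^3)\oplus L_{n-1}(4,1^3)$.
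\end{example}

\begin{rem}\label{correction}
We compare Theorem \ref{main} with the statement in \cite{DM}. There
the cap diagram is drawn in a quadrant, with each curl touching the
vertical boundary, and $j$ is required to border the chamber $C_i$
containing $i$. Two points of the horizontal axis lie in the same
chamber exactly when the letters between them form a balanced word.
Indeed, in that case one can pass over the caps between them. Otherwise
one of these letters lies on a ray, on a curl, or on a cap leaving the
interval, and this separates the two points.

A balanced word cannot begin with $\up$ or end with $\dn$. It follows
that (a) and (b) select the same vertices as the first two conditions
in \cite{DM}. The third condition there admits a $\dn$ at $j<i$ which
borders $C_i$ and either carries a ray or is joined to a vertex beyond
$i$. This is (c) without the requirement that the letters to the left
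of $j$ form a closed segment.

That requirement cannot be dropped. Take $\delta=1$, $n=16$ and
$\lambda'=(3,1^3)$, with weight diagram
$\dn\,\dn\,\oo\,\xx\,\dn\ldots$ and $i=\frac72$. The vertex $j=\frac32$
carries a ray and borders $C_i$. It would contribute
$\mu=(4^3,3)\in\Lambda_{15}$, with weight diagram
$\dn\,\up\,\up\,\up\,\dn\ldots$. But the vertices $\frac52$ and
$\frac72$ of $\mu$ are joined by a curl, so
$D_{\mu\lambda^+}=D_{\mu\lambda^-}=0$ by Proposition \ref{dec}. By
(\ref{ses}), $L_{15}(\mu)$ is not even a composition factor of
$\res\Delta_{16}(\lambda')$.
\end{rem}

\end{document}
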